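\documentclass[authoryear,preprint,11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\bm{q}}
\newcommand{\Mc}{\mathcal{M}^{\mathrm{c}}}
\newcommand{\Ec}{\mathcal{E}^{\mathrm{c}}}
\newcommand{\ru}{\overline{\bm{\rho}}}
\newcommand{\rl}{\underline{\bm{\rho}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\begin{frontmatter}
\title{Pricing Conic Markets for Electricity One Constraint at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the main result of Ratha, Pinson, Le Cadre, Virag and Kazempour: clearing an electricity market with second-order cone bids is equivalent to a competitive spatial equilibrium that is efficient, recovers costs and is revenue adequate. Prices are built one constraint at a time, each as the infimum of a ratio. The economic statements then follow by adding up payoffs. No duality, separation or fixed-point theorem is used, and no optimality conditions are derived. Our regularity condition is weaker than the essentially strict feasibility on which the original proof rests. That property was claimed to follow from feasibility alone, but we exhibit a feasible conic market with no equilibrium. We therefore also prove the equivalence under a condition that is both necessary and sufficient.
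\end{abstract}

\begin{keyword}
OR in energy \sep spatial equilibrium \sep conic markets \sep Lagrange multipliers
\end{keyword}
\end{frontmatter}

\section{Introduction}
Since \citet{Enke1951} and \citet{Samuelson1952}, trade over a network has been studied through two descriptions. In one, a planner maximizes welfare. In the other, each actor responds to local prices. The agreement of the two is what justifies locational pricing of electricity \citep{Bohn1984}. \citet{Ratha2023} extend this agreement to multi-period, multi-commodity markets with second-order cone (SOC) bids. Their main result is the equivalence of central clearing with a competitive equilibrium (their Theorem~3), together with efficiency, cost recovery and revenue adequacy (their Theorem~4). It rests on the existence and form of prices (their Theorems~1 and~2).

How much theory does this result need? We show that, including the existence of prices, it follows from convexity along line segments and an induction on the number of constraints.

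\subsection{Limitations of Existing Proofs}
The original proof forms the conic dual of the clearing problem, treats strict feasibility by big-M and Phase-I constructions, and invokes the conic duality theorem. It then matches the Karush--Kuhn--Tucker (KKT) systems of the two descriptions. Cost recovery requires a further dual problem for each participant.

A shorter route is known. Once Lagrange multipliers are available, the Lagrangian splits into the actors' payoffs; see \citet{Wang2012} and, in connection with side payments, \citet{Gribik2007} and \citet{Ndrio2021}. Revenue adequacy goes back to \citet{Hogan1992}, and \citet{Misra2026} have recently extended it to non-convex networks under a constraint qualification.

That route leaves the difficulty in the existence of multipliers. Linear constraints may be tight at every feasible point, as when a fixed load saturates the lines that feed it. One therefore needs the refined Slater theorem \citep[Theorem~28.2]{Rockafellar1970}, whose standard proof uses relative interiors and a separation theorem for polyhedra. Penalty arguments \citep{Bertsekas2002} instead use a sequence of auxiliary problems and limits of normalized multipliers. The short penalty proof of \citet{Haeser2024} assumes Robinson's condition, which excludes such saturated lines.

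\subsection{Towards an Elementary Argument}
A single constraint that can be made slack has an evident price: the lowest extra cost per unit of slack (Lemma~\ref{lem:one}). Given several constraints, consider the last. If it is redundant, its price is zero. If it is slack at a given regular point, we price it first and the others afterwards. Otherwise it is affine, and we reverse the order: we price the others on its boundary hyperplane, and price it last. This is the whole existence proof (Lemma~\ref{lem:many}).

The ingredients have classical origins. Lemma~\ref{lem:one} is a form of the one-dimensional step in the Hahn--Banach theorem. Restriction to a hyperplane comes from inductive proofs of the linear Farkas lemma \citep{Gale1960,Bartl2012}. \citet{Basu2015} also reach Slater's theorem by elimination, through semi-infinite linear programming. The statement of Lemma~\ref{lem:many} is the known refined Slater theorem, and adding up payoffs is the usual argument of welfare economics. What we offer is the three-case induction for convex functions and the complete proof that results from it.

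\subsection{Contributions}
From a theoretical perspective, we replace the duality theory behind the result by two lemmas, each with a proof of a few lines. The cones enter only as convex functions. No dual program, derivative, separating hyperplane or convergent subsequence is needed to construct the prices.

From a market design perspective, we settle the hypothesis. Theorem~1 of \citet{Ratha2023} asserts that every feasible market is essentially strictly feasible. This is false, and under feasibility alone so is the equivalence (Example~\ref{ex:none}). We prove the equivalence under a condition weaker than essentially strict feasibility. We also prove it under a necessary and sufficient condition, so every market for which it is true is covered.

From a practitioner's perspective, we make explicit two settlement conventions that the original proof uses but its statements do not (Remarks~\ref{rem:sign} and~\ref{rem:W}).

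\paragraph{Paper organization} Section~\ref{sec:market} recalls the market and Section~\ref{sec:eq} states the results. Section~\ref{sec:ex} gives two examples and Section~\ref{sec:end} concludes. The two lemmas are in \ref{app:lemmas}, and the theorems are proved in \ref{app:proofs}.

\paragraph{Notation} We write $\ip{\mathbf{A}}{\mathbf{B}}=\operatorname{tr}(\mathbf{A}^\top\mathbf{B})$. The norm is Euclidean, $\mathbf{1}$ is a vector of ones, and $\bm{\delta}_n$ is the $n$-th unit vector. Inequalities between arrays are entrywise. Convex functions are real-valued. Theorem numbers in \citet{Ratha2023} refer to the arXiv version.

\section{The Conic Market for Electricity}\label{sec:market}
\subsection{Market Setting}
There are $T$ hours, $P$ commodities, $N$ nodes and $L$ lines.

\paragraph{Market participants} Participant $i$, located at node $n_i$, chooses a vector $\q_i$. Its subvectors $\q_{it}$ and $\q_{ip}\in\R^T$ belong to hour $t$ and commodity $p$, respectively. Its bid specifies a strategy set and a cost,
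\begin{align*}
\mathcal{Q}_i&=\{\q_i:\ \norm{\mathbf{A}_{ij}\q_i+\mathbf{b}_{ij}}\le\mathbf{d}_{ij}^\top\q_i+e_{ij}\ \ \forall j\in\mathcal{J}_i,\quad \mathbf{F}_i\q_i=\mathbf{h}_i\},\\
c_i(\q_i)&=\sum_t\Big(\norm{\mathbf{C}^{\mathrm{Q}}_{it}\q_{it}}^2+{\mathbf{c}^{\mathrm{L}}_{it}}^\top\q_{it}\Big),
\end{align*}
where $\mathcal{J}_i$ is finite and ${\mathbf{C}^{\mathrm{Q}}_{it}}^\top\mathbf{C}^{\mathrm{Q}}_{it}$ is the diagonal matrix of quadratic bid prices. The original formulation has epigraph variables $z_{it}\ge\norm{\mathbf{C}^{\mathrm{Q}}_{it}\q_{it}}^2$. These inequalities are tight at any central or individual optimum, so we eliminate them. Let $\mathcal{Q}=\prod_i\mathcal{Q}_i$ and $c(\q)=\sum_ic_i(\q_i)$.

\paragraph{Commodities} The hourly injections of commodity $p$ by participant $i$ are $\mathbf{G}_{ip}\q_{ip}\in\R^T$. We record them by node and hour, and define the imbalances and net injections:
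\[
\mathbf{X}_{ip}(\q_i)=\bm{\delta}_{n_i}(\mathbf{G}_{ip}\q_{ip})^\top\in\R^{N\times T},\qquad
\mathbf{B}_p(\q)=\sum_i\mathbf{G}_{ip}\q_{ip},\qquad
\mathbf{Y}(\q)=\sum_{i,p}\mathbf{X}_{ip}(\q_i).
\]

\paragraph{Electricity network} Let $\bm{\Psi}\in\R^{L\times N}$ be the matrix of power transfer distribution factors. Let $\overline{\mathbf{s}}\ge\mathbf{0}$ be the line capacities and $\mathbf{S}=\overline{\mathbf{s}}\,\mathbf{1}^\top\in\R^{L\times T}$. The network can carry the injections in
\[
\mathcal{Y}=\{\mathbf{Y}\in\R^{N\times T}:\ -\mathbf{S}\le\bm{\Psi}\mathbf{Y}\le\mathbf{S}\}.
\]

\subsection{The Market-Clearing Problem}
The central problem $\Mc$, whose optimal value we denote by $v$, is
\begin{equation}\label{eq:M}
\min_{\q\in\mathcal{Q}}\ c(\q)\qquad\text{s.t.}\qquad\mathbf{B}_p(\q)=\mathbf{0}\ \ \forall p,\qquad\mathbf{Y}(\q)\in\mathcal{Y}.
\end{equation}
We write its coupling constraints as affine inequalities $g_k(\q)\le0$, where the $g_k$ are the entries of $\pm\mathbf{B}_p(\q)$ and $\pm\bm{\Psi}\mathbf{Y}(\q)-\mathbf{S}$. Their largest violation is $\Delta(\q)=\max\{0,\max_kg_k(\q)\}$.

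\section{Prices and Equilibrium Analysis}\label{sec:eq}
\subsection{Existence of Conic Spatial Prices}
\begin{definition}[Regularity]\label{def:reg}
The market is \emph{regular} if some feasible point of $\Mc$ strictly satisfies every SOC constraint with $\mathbf{A}_{ij}\ne\mathbf{0}$.
\end{definition}

Essentially strict feasibility in \citet{Ratha2023} requires strictness for all $j\in\mathcal{J}_i$, including the linear constraints, and so implies regularity. A market with only linear constraints is regular as soon as it is feasible.

\begin{definition}[Optimal Multipliers]
Let $v$ be finite. Vectors $\bm{\lambda}_p\in\R^T$ and matrices $\ru,\rl\in\R_+^{L\times T}$ are \emph{optimal multipliers} if
\begin{equation}\label{eq:mult}
c(\q)-\sum_p\bm{\lambda}_p^\top\mathbf{B}_p(\q)+\ip{\ru}{\bm{\Psi}\mathbf{Y}(\q)-\mathbf{S}}+\ip{\rl}{-\bm{\Psi}\mathbf{Y}(\q)-\mathbf{S}}\ \ge\ v\qquad\forall\q\in\mathcal{Q}.
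\end{equation}
The associated transport prices and commodity prices, all in $\R^{N\times T}$, are
\begin{equation}\label{eq:prices}
\bm{\Omega}=-\bm{\Psi}^\top(\ru-\rl),\qquad\bm{\Pi}_p=\mathbf{1}\bm{\lambda}_p^\top+\bm{\Omega}.
\end{equation}
\end{definition}

At a feasible point the left side of \eqref{eq:mult} is at most $c(\q)$. Hence \eqref{eq:mult} says that the Lagrangian dual is attained with no gap. Equation \eqref{eq:prices} is the price formula in Theorem~2 of \citet{Ratha2023}.

\begin{theorem}[Strong Duality]\label{thm:dual}
Let $v$ be finite.
\begin{enumerate}[label=(\roman*)]
\item If the market is regular, optimal multipliers exist.
\item In general, they exist if and only if, for some $K\ge0$,
\begin{equation}\label{eq:steep}
c(\q)+K\Delta(\q)\ge v\qquad\forall\q\in\mathcal{Q}.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:steep} says that violating the coupling constraints saves cost at a bounded rate. It is the bounded steepness condition of \citet{Gale1967}. Part (ii) is needed only for markets that are not regular.

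\subsection{Market Clearing as a Spatial Equilibrium}
Fix arbitrary prices $\bm{\Pi}_p,\bm{\Omega}\in\R^{N\times T}$. Participant $i$ chooses $\q_i\in\mathcal{Q}_i$ and transactions $\mathbf{W}_{ip}\in\R^{N\times T}$. The transactions must be \emph{admissible}, meaning that $\mathbf{W}_{ip}^\top\mathbf{1}=\mathbf{G}_{ip}\q_{ip}$ for all $p$. Its payoff is revenue less production and transport costs:
\begin{equation}\label{eq:payoff}
\sum_p\ip{\bm{\Pi}_p}{\mathbf{W}_{ip}}-c_i(\q_i)-\sum_p\ip{\bm{\Omega}}{\mathbf{W}_{ip}-\mathbf{X}_{ip}(\q_i)}.
\end{equation}
The network operator chooses $\mathbf{Y}\in\mathcal{Y}$ and earns the congestion rent $-\ip{\bm{\Omega}}{\mathbf{Y}}$.

\begin{definition}[Equilibrium $\Ec$]
Prices $(\bm{\Pi}_p,\bm{\Omega})$ and choices $(\q^\star,\mathbf{W}^\star,\mathbf{Y}^\star)$ form an \emph{equilibrium} if every participant and the network operator maximize their payoffs, and the market clears: $\mathbf{Y}^\star=\mathbf{Y}(\q^\star)$ and $\mathbf{B}_p(\q^\star)=\mathbf{0}$ for all $p$.
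\end{definition}

\begin{remark}[Sign of the Rent]\label{rem:sign}
\citet{Ratha2023} display the network operator's objective as $+\ip{\bm{\Omega}}{\mathbf{Y}}$. The stationarity condition used in their proof belongs to $-\ip{\bm{\Omega}}{\mathbf{Y}}$, which is the correct sign when $\mathbf{Y}$ denotes injections (Example~\ref{ex:sign}).
\end{remark}

\begin{theorem}[Competitive Spatial Equilibrium]\label{thm:eq}
In any conic market, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The allocation $\q^\star$ of every equilibrium solves $\Mc$.
\item Let $\q^\star$ solve $\Mc$, and let prices be given by \eqref{eq:prices} for some optimal multipliers. Then these prices, $\q^\star$, any admissible transactions and $\mathbf{Y}(\q^\star)$ form an equilibrium.
\item The prices of every equilibrium are given by \eqref{eq:prices} for some optimal multipliers.
\end{enumerate}
Consequently, in a regular market the solutions of $\Mc$ are exactly the equilibrium allocations. In any market for which $\Mc$ has a solution, this equivalence holds if and only if \eqref{eq:steep} holds for some $K\ge0$.
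\end{theorem}

\begin{corollary}[Existence and Uniqueness]\label{cor:ex}
A regular market has an equilibrium if its feasible set is bounded or all quadratic bid prices are positive. In the latter case the equilibrium allocation is unique.
\end{corollary}

\begin{theorem}[Economic Properties]\label{thm:econ}
Every equilibrium has the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Market efficiency:} Welfare is maximal, and no actor gains by deviating at the given prices.
\item \textbf{Cost recovery:} If $e_{ij}\ge\norm{\mathbf{b}_{ij}}$ for all $j\in\mathcal{J}_i$ and $\mathbf{h}_i=\mathbf{0}$, then participant $i$ has a non-negative payoff.
\item \textbf{Revenue adequacy:} The congestion rent is non-negative, and the net payments collected from the participants equal it. The market operator thus breaks even. Moreover,
\begin{equation}\label{eq:rev}
\sum_{i,p}\ip{\bm{\Pi}_p}{\mathbf{W}^\star_{ip}}-\ip{\bm{\Omega}}{\mathbf{Y}^\star}=\Big\langle\bm{\Omega},\ \sum_{i,p}\mathbf{W}^\star_{ip}-\mathbf{Y}^\star\Big\rangle,
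\end{equation}
which is zero whenever $\sum_{i,p}\mathbf{W}^\star_{ip}=\mathbf{Y}^\star$.
\end{enumerate}
\end{theorem}

\begin{remark}[Transactions]\label{rem:W}
\citet{Ratha2023} express revenue adequacy as non-negativity of the left side of \eqref{eq:rev}. Their proof takes transactions to add up to injections. By Theorem~\ref{thm:eq} this can always be arranged, by choosing $\mathbf{W}^\star_{ip}=\mathbf{X}_{ip}(\q_i^\star)$, but equilibrium does not force it. The first statement in (iii) counts transport charges and holds for all equilibrium transactions.
\end{remark}

\section{Numerical Examples}\label{sec:ex}
Both examples have one commodity and one hour. They can be repeated over any horizon.

\begin{example}[A Feasible Market without Equilibrium]\label{ex:none}
Two participants share an unconstrained node. The first injects $q_1$ and has a state variable $u$, with $\norm{(q_1-1,u)}\le1$ and cost $q_1^2+u^2+2u$. The second injects $q_2\in[0,1]$ at cost $q_2^2$. Since $q_1\ge0$, the balance $q_1+q_2=0$ leaves the origin as the only feasible point. It lies on the boundary of the disc, so essentially strict feasibility fails.

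At any price $\Pi$, the first participant can choose $u=-\sqrt{2q_1-q_1^2}$, sell at its own node, and earn
\[
(\Pi-2)\,q_1+2\sqrt{2q_1-q_1^2}.
\]
This is positive for small $q_1>0$, whereas the origin earns zero. Hence there is no equilibrium, although the strategy sets are compact, the quadratic bid prices are positive and the cost recovery conditions hold.
\end{example}

\begin{example}[A Congested Line]\label{ex:sign}
Two nodes are joined by a line of capacity $1$, with $\bm{\Psi}=[1\ \ 0]$. A producer at node~1 has $q_1\in[0,2]$ and cost $q_1^2$. A consumer at node~2 has $q_2\in[-2,0]$ and cost $q_2^2+8q_2$. The optimum is $\q^\star=(1,-1)$, and the only nodal prices that support it are $\bm{\Pi}=(2,6)^\top$.

The participants' payoffs are bounded only if $\Omega_1-\Omega_2=\Pi_1-\Pi_2$. The network operator's payoff is bounded only if $\Omega_2=0$. Thus $\bm{\Omega}=(-4,0)^\top$. Maximizing $-\ip{\bm{\Omega}}{\mathbf{Y}}$ gives the required $Y_1=1$ and a rent of $4$. Maximizing $+\ip{\bm{\Omega}}{\mathbf{Y}}$ gives $Y_1=-1$, and the market does not clear.
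\end{example}

\section{Concluding Remarks}\label{sec:end}
The equilibrium theory of conic markets reduces to a formula for the price of one constraint, an induction, and an identity for the sum of payoffs. The proofs of the three theorems use only convexity of the costs and constraint functions, and $c_i(\mathbf{0})=0$ for cost recovery. They therefore also apply to semidefinite bids, written with the largest eigenvalue as constraint function.

The move from linear to conic bids does cost one guarantee: a solvable market need not have prices. Regularity restores that guarantee, and \eqref{eq:steep} describes exactly when it holds. We have not considered the sensitivity of prices to perturbations of the bids.

\appendix
\section{Lagrangian Duality by Induction}\label{app:lemmas}

\begin{lemma}[Pricing One Constraint]\label{lem:one}
Let $f$ and $g$ be convex on a convex set $C$. Suppose that $g$ takes a negative value on $C$, and that $f\ge0$ on $\{x\in C:g(x)\le0\}$. Then
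\[
\eta=\inf\Big\{\frac{f(u)}{|g(u)|}:\ u\in C,\ g(u)<0\Big\}
\]
lies in $[0,\infty)$, and $f+\eta g\ge0$ on $C$.
\end{lemma}

\begin{proof}
The ratios form a non-empty set of non-negative numbers. Where $g=0$ the claim is the hypothesis, and where $g<0$ it follows from the definition of $\eta$. Let $g(x)>0>g(u)$, and put $\theta=|g(u)|/(|g(u)|+g(x))$. By convexity, $g\le0$ at $\theta x+(1-\theta)u$. So $f\ge0$ there, and hence $\theta f(x)+(1-\theta)f(u)\ge0$. Dividing by $\theta$ gives
\[
f(x)+\frac{f(u)}{|g(u)|}\,g(x)\ge0 .
\]
Take the infimum over $u$.
\end{proof}

\begin{lemma}[Pricing All Constraints]\label{lem:many}
Let $f,g_1,\dots,g_m$ be convex on an affine subspace $E$ of $\R^n$. Let $\bar x\in E$ satisfy $g_k(\bar x)\le0$ for all $k$, with strict inequality whenever $g_k$ is not affine. If $f\ge0$ on $\{x\in E:g_k(x)\le0\ \forall k\}$, then there are $\eta_1,\dots,\eta_m\ge0$ with
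\[
f+\sum_k\eta_kg_k\ge0\quad\text{on }E.
\]
If $g_k(\bar x)<0$ for all $k$, the same holds for any convex set $E$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $g=g_m$ and $C=\{x\in E:g_k(x)\le0\ \forall k<m\}$.

\emph{Case 1: $f\ge0$ on $C$.} Take $\eta_m=0$ and apply the induction hypothesis to $f$.

\emph{Case 2: $g(\bar x)<0$.} Lemma~\ref{lem:one} gives $\eta_m\ge0$ with $f+\eta_mg\ge0$ on $C$. Apply the induction hypothesis to $f+\eta_mg$.

\emph{Case 3: neither.} Then $g(\bar x)=0$, so $g$ is affine. Also, some $u\in C$ has $f(u)<0$, and therefore $g(u)>0$. The affine subspace $H=\{x\in E:g(x)=0\}$ contains $\bar x$, and $f\ge0$ on $H\cap C$. The induction hypothesis on $H$ gives $\eta_1,\dots,\eta_{m-1}\ge0$ with
\[
F:=f+\sum_{k<m}\eta_kg_k\ge0\quad\text{on }H.
\]
Note that $F(u)\le f(u)<0$. If some $x\in E$ had $g(x)\le0$ and $F(x)<0$, then $F$ would be negative on the whole segment from $x$ to $u$. This is impossible, because the segment meets $H$. So $F\ge0$ wherever $g\le0$. Since $g(2\bar x-u)=-g(u)<0$, Lemma~\ref{lem:one} applies to $F$ and $g$ on $E$, and gives $\eta_m$.

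If all $g_k(\bar x)<0$, then Case~3 never occurs, and Cases~1 and~2 use only the convexity of $E$.
\end{proof}

\section{Proofs}\label{app:proofs}
\subsection*{Proof of Theorem \ref{thm:dual}}
Write each entry of $\bm{\lambda}_p$ as a difference of two non-negative numbers. Optimal multipliers then amount to numbers $\eta_k\ge0$ with
\begin{equation}\label{eq:eta}
c+\sum_k\eta_kg_k\ge v\quad\text{on }\mathcal{Q},
\end{equation}
where the $g_k$ are the coupling constraints.

(i) Apply Lemma~\ref{lem:many} on the whole space to $f=c-v$ and all the constraints of $\Mc$, writing each equation as two affine inequalities. The only functions that can fail to be affine are $\norm{\mathbf{A}_{ij}\q_i+\mathbf{b}_{ij}}-\mathbf{d}_{ij}^\top\q_i-e_{ij}$ with $\mathbf{A}_{ij}\ne\mathbf{0}$. These are convex, and regularity supplies $\bar x$. On $\mathcal{Q}$, the terms from the participants' own constraints are non-positive. Deleting them gives \eqref{eq:eta}.

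(ii) Inequality \eqref{eq:eta} implies \eqref{eq:steep} with $K=\sum_k\eta_k$. Conversely, assume \eqref{eq:steep}. On the convex set $E=\mathcal{Q}\times[0,\infty)$, the function $f(\q,\sigma)=c(\q)+K\sigma-v$ is non-negative under the constraints $g_k(\q)-\sigma\le0$. All of these are strict at a feasible $\q$ with $\sigma=1$. Apply the last statement of Lemma~\ref{lem:many}, and set $\sigma=0$ to obtain \eqref{eq:eta}. \qed

\subsection*{Proof of Theorem \ref{thm:eq}}
Put $\pi_i(\q_i)=\sum_p\ip{\bm{\Pi}_p}{\mathbf{X}_{ip}(\q_i)}-c_i(\q_i)$. The payoff \eqref{eq:payoff} equals
\[
\pi_i(\q_i)+\sum_p\ip{\bm{\Pi}_p-\bm{\Omega}}{\mathbf{W}_{ip}-\mathbf{X}_{ip}(\q_i)}.
\]
Here $\mathbf{W}_{ip}-\mathbf{X}_{ip}(\q_i)$ ranges over all matrices with zero column sums. So a maximum can exist only if each $\bm{\Pi}_p-\bm{\Omega}$ has the form $\mathbf{1}\bm{\lambda}_p^\top$. The prices in all three parts therefore have this form. For such prices the payoff is $\pi_i(\q_i)$, whatever the admissible transactions, and
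\begin{equation}\label{eq:sum}
\sum_i\pi_i(\q_i)=\sum_p\bm{\lambda}_p^\top\mathbf{B}_p(\q)+\ip{\bm{\Omega}}{\mathbf{Y}(\q)}-c(\q).
\end{equation}
Let $\Phi(\q,\mathbf{Y})=\sum_i\pi_i(\q_i)-\ip{\bm{\Omega}}{\mathbf{Y}}$ be the total payoff. Each actor controls its own summand. Hence all actors are at their optima exactly when $\Phi$ is maximal over $\mathcal{Q}\times\mathcal{Y}$. By \eqref{eq:sum},
\begin{equation}\label{eq:welfare}
\Phi(\q,\mathbf{Y}(\q))=-c(\q)\qquad\text{for every feasible }\q.
\end{equation}

(i) An equilibrium allocation $\q^\star$ is feasible, and $(\q^\star,\mathbf{Y}(\q^\star))$ maximizes $\Phi$. By \eqref{eq:welfare}, it minimizes $c$ among feasible points.

(ii) Put $R=\ip{\ru+\rl}{\mathbf{S}}$. Given \eqref{eq:prices}, identity \eqref{eq:sum} turns \eqref{eq:mult} into the equivalent statement
\begin{equation}\label{eq:bound}
\sum_i\pi_i(\q_i)+R\le-v\qquad\forall\q\in\mathcal{Q}.
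\end{equation}
For $\mathbf{Y}\in\mathcal{Y}$ we have $-\ip{\bm{\Omega}}{\mathbf{Y}}=\ip{\ru}{\bm{\Psi}\mathbf{Y}}+\ip{\rl}{-\bm{\Psi}\mathbf{Y}}\le R$. Hence $\Phi\le-v$ on $\mathcal{Q}\times\mathcal{Y}$. By \eqref{eq:welfare}, this bound is attained at $(\q^\star,\mathbf{Y}(\q^\star))$, where the market also clears.

(iii) In an equilibrium, $\ip{\bm{\Omega}}{\mathbf{Y}-\mathbf{Y}^\star}\ge0$ on $\mathcal{Y}$. Lemma~\ref{lem:many}, with $\bar x=\mathbf{Y}^\star$ and the affine constraints defining $\mathcal{Y}$, gives $\ru,\rl\ge\mathbf{0}$ with
\[
\ip{\bm{\Omega}}{\mathbf{Y}-\mathbf{Y}^\star}+\ip{\ru}{\bm{\Psi}\mathbf{Y}-\mathbf{S}}+\ip{\rl}{-\bm{\Psi}\mathbf{Y}-\mathbf{S}}\ge0\qquad\forall\mathbf{Y}\in\R^{N\times T}.
\]
The linear part must vanish, which gives \eqref{eq:prices}. The constant part gives $R\le-\ip{\bm{\Omega}}{\mathbf{Y}^\star}$, with $R$ defined as in (ii). So for $\q\in\mathcal{Q}$,
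\[
\sum_i\pi_i(\q_i)+R\le\Phi(\q,\mathbf{Y}^\star)\le\Phi(\q^\star,\mathbf{Y}^\star)=-v,
\]
by (i) and \eqref{eq:welfare}. This is \eqref{eq:bound}, so the multipliers are optimal.

The final assertions follow from (i)--(iii) and Theorem~\ref{thm:dual}. \qed

\subsection*{Proof of Corollary \ref{cor:ex}}
The feasible set is non-empty, closed and convex. The continuous function $c$ attains its minimum there if the set is bounded. If all quadratic bid prices are positive, $c$ is coercive and strictly convex, so it has exactly one minimizer. Apply Theorem~\ref{thm:eq}. \qed

\subsection*{Proof of Theorem \ref{thm:econ}}
(i) This is Theorem~\ref{thm:eq}(i) together with the definition of equilibrium.

(ii) The hypotheses say that $\mathbf{0}\in\mathcal{Q}_i$. Staying idle earns zero, so the optimal payoff is at least zero.

(iii) The rent is non-negative because $\mathbf{0}\in\mathcal{Y}$. Net of transport charges, participant $i$ is paid $\pi_i(\q_i^\star)+c_i(\q_i^\star)$. By \eqref{eq:sum}, these payments total $\ip{\bm{\Omega}}{\mathbf{Y}^\star}$. The participants therefore pay in exactly the rent $-\ip{\bm{\Omega}}{\mathbf{Y}^\star}$. Finally, \eqref{eq:rev} follows from $\bm{\Pi}_p=\mathbf{1}\bm{\lambda}_p^\top+\bm{\Omega}$ and $\sum_i{\mathbf{W}^\star_{ip}}^\top\mathbf{1}=\mathbf{B}_p(\q^\star)=\mathbf{0}$. \qed

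\begin{remark}[Conic Multipliers]
Nothing above uses the full conic dual, but Lemma~\ref{lem:many} solves it too. Suppose the market is regular and $v$ is finite. Restore the epigraph variables through $\norm{(2\mathbf{C}^{\mathrm{Q}}_{it}\q_{it},\,z_{it}-1)}\le z_{it}+1$, which is strict for large $z_{it}$. The problem is then to minimize a linear function $a^\top x$ subject to linear constraints and nonlinear constraints $\norm{A_kx+b_k}\le d_k^\top x+e_k$.

Introduce variables $w_k=A_kx+b_k$ and $r_k=d_k^\top x+e_k$, and write the nonlinear constraints as $\norm{w_k}\le r_k$. Apply Lemma~\ref{lem:many} and delete the terms of these last constraints. For all $x$ and all $\norm{w_k}\le r_k$, we obtain
\[
a^\top x+\ell(x)+\sum_k\Big[\mu_k^\top(w_k-A_kx-b_k)+\nu_k(r_k-d_k^\top x-e_k)\Big]\ge v,
\]
where $\ell$ collects the multiplier terms of the original linear constraints. A linear function bounded below on a cone is non-negative on it, so $\norm{\mu_k}\le\nu_k$. Setting all $w_k$ and $r_k$ to zero shows that these multipliers are feasible for the conic dual, with value at least $v$. By weak duality they are optimal.
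\end{remark}

\end{document}
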